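\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\wH}{\widehat{H}}
\newcommand{\wD}{\widehat{\mathcal{D}}}
\newcommand{\dist}{\operatorname{dist}}

\title[A Short Proof of Momentum Space Convergence]{A Short Proof of Momentum Space Convergence for Incommensurate Heterostructures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Massatt, Carr, Luskin, and Ortner showed that the density of states of an incommensurate bilayer, smeared by a Gaussian of width $\kappa$, can be computed from a truncated momentum space Hamiltonian with error $O(\kappa^{-3}e^{-\gamma r})$, where $r$ is the cut-off and $\gamma$ does not depend on $\kappa$. We give a short self-contained proof of this theorem. It consists of one weighted inequality for a spectral projection, followed by Duhamel's formula. The argument has explicit constants, lowers the prefactor to $\kappa^{-2}$, and applies as soon as the retained energy margin exceeds the interlayer coupling strength.
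\end{abstract}
\maketitle

\section{Introduction}

Two periodic sheets stacked with a generic twist have no common period, so their density of states (DoS) cannot be read off a band structure. One remedy is to average over stacking configurations in real space \cite{MLO}, but an energy resolution $\kappa$ then requires a cut-off radius of order $\kappa^{-1}\log\kappa^{-1}$. Massatt, Carr, Luskin, and Ortner \cite{MCLO} work instead in the Bloch bases of the two sheets. They keep the Bloch waves with energy near the target, together with a buffer of width $r$. Their main result \cite[Theorem 3.1]{MCLO} bounds the error by a multiple of $\kappa^{-3}e^{-\gamma r}$, with $\gamma$ independent of $\kappa$.

The proof in \cite{MCLO} cuts momentum space into shells and uses Schur complements to derive a system of inequalities among the blocks of the resolvent. This system is iterated with the help of a contour integral and a decay lemma from \cite{CO}, and a second contour integral leads back to the Gaussian. The method has since been extended to relaxed bilayers \cite{MCL}, used to derive continuum models \cite{QWM}, and adapted to trilayers \cite{BM}. The estimate of \cite{MCL}, as restated in \cite[Section 2.4]{QWM}, has a prefactor $\kappa^{-4}$ and a separate Gaussian tail, and it uses an energy margin of more than twice the interlayer coupling.

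Here we prove the theorem without shells, iteration, or contours. We estimate the spectral projection onto an interval around the target energy, in place of the resolvent. This projection does not depend on $\kappa$, and one operator identity shows that it is exponentially small in the buffer. Duhamel's formula then shows that cutting the Hamiltonian there hardly changes the Gaussian. We also derive the momentum space formula for the DoS directly, without configuration space. The only outside facts used are Poisson summation, the Schur test, Weierstrass approximation, and the spectral theorem.

The tools are classical. Exponential weights go back to Combes and Thomas \cite{CT} and Agmon \cite{Agmon}. Weighted bounds on whole spectral subspaces appear in \cite{BFS}, and \cite[Theorem 3.1]{CHSW} is a close relative of our Lemma \ref{lem:weight} for magnetic Schr\"odinger operators. We prove that lemma by the device behind the Davis--Kahan $\sin\Theta$ theorem \cite{DK}. The model, the DoS formula, and the truncation scheme are those of \cite{MCLO}; our contribution is the proof.

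\smallskip
{\it Outline:} Section \ref{sec:bilayer} sets up the model and states the DoS formula. Section \ref{sec:conv} describes the truncation and states the convergence theorem. Section \ref{sec:concl} concludes, and Section \ref{sec:proofs} contains the proofs.

\section{Incommensurate Bilayer}\label{sec:bilayer}

\subsection{Real Space Model}
For $j\in\{1,2\}$, let $A_j$ be an invertible $2\times2$ matrix and put
\[
B_j=2\pi A_j^{-T},\qquad \R_j=A_j\mathbb Z^2,\qquad \R_j^*=B_j\mathbb Z^2,\qquad \Gamma_j^*=B_j[0,1)^2 .
\]
We write $F_j=3-j$ for the opposite sheet. The orbital sets $\A_1,\A_2$ are finite and disjoint, and $\Omega=(\R_1\times\A_1)\cup(\R_2\times\A_2)$. The Hamiltonian on $\ell^2(\Omega)$ is
\[
H_{R\alpha,R'\alpha'}=h_{\alpha\alpha'}(R-R'),\qquad h_{\alpha\alpha'}(x)=\overline{h_{\alpha'\alpha}(-x)} .
\]
The following two assumptions are implied by Assumptions 2.1 and 2.2 of \cite{MCLO}.

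\begin{assumption}\label{as:incomm}
$\R_1^*\cap\R_2^*=\{0\}$.
\end{assumption}

\begin{assumption}\label{as:hop}
If $\alpha,\alpha'\in\A_j$, then $h_{\alpha\alpha'}\in\ell^1(\R_j)$. If $\alpha$ and $\alpha'$ belong to different sheets, then $h_{\alpha\alpha'}$ is a Schwartz function on $\mathbb R^2$.
\end{assumption}

With $\Omega_L=\{R\alpha\in\Omega:|R|\le L\}$, the DoS per orbital, tested against a continuous function $g$, is
\begin{equation}\label{e:dos}
\D[H](g)=\lim_{L\to\infty}\frac1{\#\Omega_L}\sum_{R\alpha\in\Omega_L}[g(H)]_{R\alpha,R\alpha}.
\end{equation}

\subsection{Momentum Space Formulation}
The intralayer and interlayer hopping functions are transformed, respectively, by
\[
[\G_jh(\xi)]_{\alpha\alpha'}=\sum_{R\in\R_j}h_{\alpha\alpha'}(R)e^{-i\xi\cdot R},\qquad
\hat h_{\alpha\alpha'}(\xi)=\frac1{(2\pi)^2}\int_{\mathbb R^2}h_{\alpha\alpha'}(x)e^{-i\xi\cdot x}\,dx .
\]
Let $\Omega_k^*=\R_{F_k}^*\times\A_k$ and $\Omega^*=\Omega_1^*\cup\Omega_2^*$. We call $\{R^*\}\times\A_k\subset\Omega_k^*$ a \emph{site}, and a union of sites a \emph{region}. For $q\in\mathbb R^2$, the momentum space Hamiltonian is the self-adjoint operator
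\[
\wH(q)=D(q)+V(q)\qquad\text{on }\ell^2(\Omega^*).
\]
Here $D(q)$ is block diagonal, with block $\G_kh(q+R^*)$ on the site $\{R^*\}\times\A_k$. The matrix $V(q)$ has no entries within a sheet, and between the sheets
\[
V(q)_{R^*\alpha,\tilde R^*\tilde\alpha}=\sqrt{|\Gamma_1^*|\,|\Gamma_2^*|}\;\hat h_{\alpha\tilde\alpha}(q+R^*+\tilde R^*).
\]
The next formula is \cite[Theorem 2.1]{MCLO}.

\begin{thm}\label{thm:dos}
Under Assumptions \ref{as:incomm} and \ref{as:hop}, the limit \eqref{e:dos} exists for every continuous $g$, and
\[
\D[H](g)=\nu^*\sum_{j=1}^2\sum_{\alpha\in\A_j}\int_{\Gamma_j^*}[g(\wH(q))]_{0\alpha,0\alpha}\,dq,
\qquad \nu^*=\bigl(|\A_1|\,|\Gamma_1^*|+|\A_2|\,|\Gamma_2^*|\bigr)^{-1}.
\]
\end{thm}
\begin{proof}
See Section \ref{sec:proofdos}.
\end{proof}

\section{Momentum Space Convergence}\label{sec:conv}

\subsection{Motivation}
Fix a target energy $\epsilon\in\mathbb R$ and the Gaussian
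\[
\phi_{\epsilon\kappa}(x)=\frac1{\sqrt{2\pi}\,\kappa}e^{-(x-\epsilon)^2/(2\kappa^2)} .
\]
Let $\eta=\sup_q\|V(q)\|$ be the interlayer coupling strength. We assume $\eta>0$, since otherwise the sheets decouple. Where the blocks of $D(q)-\epsilon$ dominate $\eta$, states with energy near $\epsilon$ should decay, provided that $V(q)$ has short range.

\begin{assumption}\label{as:exp}
The interlayer hopping functions satisfy $|\hat h_{\alpha\alpha'}(\xi)|\le C_0e^{-2\gamma_0|\xi|}$ for some $C_0,\gamma_0>0$.
\end{assumption}

This is the form in which \cite[Sections 2.3 and 5.3]{MCLO} uses analyticity of $h$, and it is an explicit hypothesis in \cite{MCL,QWM}. See also Remark \ref{rem:theta}.

To measure the range of $V(q)$, we give $\omega=R^*\alpha$ the \emph{position} $p(\omega)=R^*$ if $\omega\in\Omega_1^*$, and $p(\omega)=-R^*$ if $\omega\in\Omega_2^*$. Write $d(\omega,\omega')=|p(\omega)-p(\omega')|$. The argument of $\hat h$ in $V(q)_{\omega\omega'}$ is $q\pm(p(\omega)-p(\omega'))$, so
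\begin{equation}\label{e:K}
K:=\sup_{q\in\Gamma_1^*\cup\Gamma_2^*}\ \sup_{\omega}\sum_{\omega'}|V(q)_{\omega\omega'}|\,e^{\gamma_0d(\omega,\omega')}<\infty .
\end{equation}

\subsection{Construction of $\Omega^*_{j\epsilon r}$}
As in \cite{MCLO}, the two columns of each $B_j$ are chosen to meet at an acute angle. Let $\underline a$ be the greatest length of these four columns, and set
\[
\bar a=\max_j\operatorname{diam}\Gamma_j^*>\underline a,\qquad b=\max_j\|B_j^{-1}\|,\qquad \theta=\|B_1-B_2\| .
\]
Elements $R^*\alpha$ and $\tilde R^*\tilde\alpha$ of $\Omega^*$ are \emph{adjacent} if $|R^*-\tilde R^*|<(\underline a+\bar a)/2$. In particular, lattice neighbors within a sheet are adjacent, and so are all elements with $R^*=0$.

For a parameter $0<\beta<1$, the relevant momenta form the set
\[
O_\epsilon=\bigl\{q_0\in\Gamma_1^*\cup\Gamma_2^*:\ \dist\bigl(\epsilon,\operatorname{spec}\G_kh(q_0)\bigr)<\eta/\beta\ \text{ for some }k\bigr\}.
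\]
Given $j$ and $q\in\Gamma_j^*$, we assign to each element of $\Omega^*$ a momentum for sheet $j$ by
\[
\tau(R^*\alpha)=q+B_jB_k^{-1}R^*,\qquad R^*\alpha\in\Omega_k^* .
\]
Let $U$ be the region of all $\omega$ for which $\tau(\omega)$ is within distance $r\theta$ of some point of $O_\epsilon+\R_j^*$. Then $\Omega^*_{j\epsilon r}(q)$ is the connected component of $U$, under adjacency, that contains the site $\{0\}\times\A_j$. It is empty if that site is not in $U$. The approximate DoS is
\[
\wD_{\epsilon r}[H](g)=\nu^*\sum_{j=1}^2\sum_{\alpha\in\A_j}\int_{\Gamma_j^*}\Bigl[g\bigl(\wH(q)|_{\Omega^*_{j\epsilon r}(q)}\bigr)\Bigr]_{0\alpha,0\alpha}\,dq,
\]
with integrand zero when the region is empty. The integrand is measurable because $\omega\in\Omega^*_{j\epsilon r}(q)$ is a Borel condition on $q$.

\begin{remark}
This is the scheme of \cite[Section 3.2]{MCLO}, with two misprints of the arXiv version corrected. The threshold there is printed with $\|\epsilon-\G_kh\|^{-1}$, while the accompanying description by level sets and the proof use $\|(\epsilon-\G_kh)^{-1}\|$, as we do. Also, the sign of the shift by $q$ must be such that a site is tested at the momentum $q+R^*$ at which its block is evaluated.
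\end{remark}

\begin{thm}\label{thm:main}
Let Assumptions \ref{as:incomm}, \ref{as:hop}, and \ref{as:exp} hold, let $\epsilon\in\mathbb R$ and $0<\beta<1$, and put
\[
\delta=\frac\eta3\Bigl(\frac1\beta-1\Bigr),\qquad
\gamma=\frac{\gamma_0}b\min\Bigl\{1,\frac\delta K\Bigr\},\qquad
C=\frac{3(K+1)}{1-\beta}e^{3\gamma_0\bar a}.
\]
Then, for all $r\ge0$ and $0<\kappa\le1$,
\begin{equation}\label{e:main}
\bigl|\D[H](\phi_{\epsilon\kappa})-\wD_{\epsilon r}[H](\phi_{\epsilon\kappa})\bigr|\le C\kappa^{-2}\Bigl(e^{-\gamma r}+e^{-\delta^2/(4\kappa^2)}\Bigr).
\end{equation}
If $O_\epsilon\neq\emptyset$ and $\kappa\le\kappa_0:=\min\bigl\{1,\frac\delta2\sqrt{b\theta/(\gamma_0\bar a)}\bigr\}$, then, for all $r\ge0$,
\begin{equation}\label{e:main2}
\bigl|\D[H](\phi_{\epsilon\kappa})-\wD_{\epsilon r}[H](\phi_{\epsilon\kappa})\bigr|\le 2C\kappa^{-2}e^{-\gamma r}.
\end{equation}
\end{thm}
\begin{proof}
See Section \ref{sec:proofmain}.
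\end{proof}

\begin{remark}
Theorem 3.1 of \cite{MCLO} asserts the bound $\lesssim\kappa^{-3}e^{-\gamma r}$ for $\beta<\beta_0$ and $\kappa<\kappa_0$, for some $\beta_0<1$ and $\kappa_0>0$. To recover it, take any $\beta_0<1$ for which $O_\epsilon\ne\emptyset$. Every small $\beta_0$ will do, and so will every $\beta_0<1$ if $\epsilon$ lies in a monolayer band. Lowering $\beta$ enlarges both $O_\epsilon$ and $\delta$, so the $\kappa_0$ belonging to $\beta_0$ serves in \eqref{e:main2} for all $\beta<\beta_0$. The hypothesis $\theta\ll1$ is not needed.
\end{remark}

\begin{remark}\label{rem:theta}
The dependence of the constants on $\theta$, left open in \cite{MCLO}, is important. The error is always at most $\kappa^{-1}$, and if $O_\epsilon\neq\emptyset$ it vanishes for $r\ge\bar a/\theta$, because nothing is then discarded. Hence, even without Assumption \ref{as:exp}, the bound $\kappa^{-3}e^{-\gamma r}$ holds trivially once $\kappa\le e^{-\gamma\bar a/(2\theta)}$.

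Theorem \ref{thm:main} does not rely on this. Rotating a sheet leaves $\bar a$ and $b$ unchanged, and $K$ is bounded in terms of $\bar a$, $b$, $C_0$, $\gamma_0$, and the numbers of orbitals. Thus, for fixed $\beta$ and a fixed lower bound on the margin $\delta$, the estimate \eqref{e:main} is uniform in the twist angle, and \eqref{e:main2} only asks for $\kappa\lesssim\sqrt\theta$. The last term of \eqref{e:main} cannot be dropped in general: if $O_\epsilon=\emptyset$, then $\wD_{\epsilon r}[H]=0$ for all $r$, while $\D[H](\phi_{\epsilon\kappa})>0$.
\end{remark}

\section{Conclusions}\label{sec:concl}

The rate of the momentum space method is independent of $\kappa$ because it is the decay rate of a spectral projection, in which $\kappa$ plays no part. The proof below uses only that the retained region contains $\Omega^*_{j\epsilon r}(q)$. It therefore also covers the circular cut-outs and energy windows of \cite[Sections 3.1 and 3.3]{MCLO}. Whether the retained region is finite, and hence whether the method is efficient, is a separate question about the monolayer bands, for which we refer to \cite[Remark 3.1]{MCLO}.

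\section{Proofs}\label{sec:proofs}

We use the Schur test in the following form: if $|T_{\omega\omega'}|\le t_{\omega\omega'}=t_{\omega'\omega}$, then $\|T\|\le\sup_\omega\sum_{\omega'}t_{\omega\omega'}$.

\subsection{Proof of Theorem \ref{thm:dos}}\label{sec:proofdos}
The absolute row and column sums of $H$ and $\wH(q)$ are bounded uniformly in $q$. All spectra therefore lie in one compact interval, and by Weierstrass approximation we may assume that $g$ is a polynomial.

To $\omega=R^*\alpha\in\Omega_k^*$ we associate the plane wave $u_\omega\in\ell^\infty(\Omega)$ that equals $|\Gamma_k^*|^{-1/2}e^{i(q+R^*)\cdot R}$ at $R\alpha$, $R\in\R_k$, and vanishes on all other orbitals. Then
\begin{equation}\label{e:waves}
Hu_\omega=\sum_{\omega'\in\Omega^*}\wH(q)_{\omega'\omega}\,u_{\omega'} .
\end{equation}
On sheet $k$ this is the definition of $\G_kh$. At $x\alpha'$ on sheet $F_k$ it is the Poisson formula
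\[
\sum_{R\in\R_k}h_{\alpha'\alpha}(x-R)e^{i\xi\cdot R}=|\Gamma_k^*|\sum_{G\in\R_k^*}\hat h_{\alpha'\alpha}(\xi+G)e^{i(\xi+G)\cdot x}
\]
with $\xi=q+R^*$, since $e^{iR^*\cdot x}=1$. The sum in \eqref{e:waves} converges absolutely in $\ell^\infty$, so by iteration \eqref{e:waves} also holds with $g(H)$ and $g(\wH(q))$. Take $\omega=0\alpha$ with $\alpha\in\A_j$, evaluate at $R\alpha$, multiply by $e^{-iq\cdot R}$, and average over $q\in\Gamma_j^*$. This gives
\[
[g(H)]_{R\alpha,R\alpha}=\sum_{R^*\in\R_{F_j}^*}c_{R^*}e^{iR^*\cdot R},\qquad
c_{R^*}=\frac1{|\Gamma_j^*|}\int_{\Gamma_j^*}[g(\wH(q))]_{R^*\alpha,0\alpha}\,dq,
\]
where $\sum|c_{R^*}|<\infty$. If $R^*\ne0$, then $R^*\notin\R_j^*$ by Assumption \ref{as:incomm}. The character $R\mapsto e^{iR^*\cdot R}$ of $\R_j$ is then nontrivial, and its mean over $|R|\le L$ tends to zero. The mean of $[g(H)]_{R\alpha,R\alpha}$ thus tends to $c_0$. Finally, $\R_j$ has density $|\Gamma_j^*|/(2\pi)^2$, so the proportion of $\Omega_L$ with orbital $\alpha$ tends to $\nu^*|\Gamma_j^*|$. Summing over $\alpha$ proves the theorem. \qed

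\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proofmain}
Fix $j$, $q\in\Gamma_j^*$, and $\alpha\in\A_j$, and drop $q$ from the notation. Write $\phi=\phi_{\epsilon\kappa}$, $\Lambda=\Omega^*_{j\epsilon r}(q)$, and
\[
\sigma=b\gamma\le\gamma_0,\qquad \ell=\frac rb-3\bar a,\qquad \E=\frac3{1-\beta}e^{-\sigma\ell}+e^{-\delta^2/(4\kappa^2)} .
\]
By Theorem \ref{thm:dos} and the definition of $\nu^*$, the estimate \eqref{e:main} follows from
\begin{equation}\label{e:local}
\bigl|[\phi(\wH)]_{0\alpha,0\alpha}-[\phi(\wH|_\Lambda)]_{0\alpha,0\alpha}\bigr|\le(K+1)\kappa^{-2}\E .
\end{equation}
Both entries lie in $[0,\kappa^{-1}]$, so we may assume $\ell>0$.

Let $P_X$ denote the projection onto a region $X$. Let $S$ be the union of the sites whose block in $D$ has an eigenvalue at distance less than $\eta/\beta$ from $\epsilon$, so that
\begin{equation}\label{e:gap}
\|(I-P_S)\psi\|\le\frac\beta\eta\|(D-\epsilon)\psi\|\qquad\text{for all }\psi\in\ell^2(\Omega^*).
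\end{equation}
Let $W$ be multiplication by
\[
w(\omega)=\exp\bigl(-\sigma\max\{\ell-d(\omega,S),\,0\}\bigr),
\]
with $w=1$ if $S$ is empty. This weight is constant on sites, so $W$ commutes with $D$. It satisfies $e^{-\sigma\ell}\le w\le1$, equals $e^{-\sigma\ell}$ on $S$, and obeys $w(\omega)/w(\omega')\le e^{\sigma d(\omega,\omega')}$.

Call a self-adjoint matrix $M=D+V'$ \emph{admissible} if $\|V'\|\le\eta$ and $|V'_{\omega\omega'}|\le|V_{\omega\omega'}|$ for all $\omega,\omega'$. Thus $\wH$ is admissible. If $M$ is admissible, then so is its cut along any region $X$,
\[
M^X:=P_XMP_X+(I-P_X)M(I-P_X).
\]
Finally, let $f(x)=e^{-(x-\epsilon)^2/(4\kappa^2)}$, so that $\phi=f^2/(\sqrt{2\pi}\,\kappa)$.

\begin{lemma}\label{lem:weight}
If $M$ is admissible, then $\|Wf(M)\|\le\E$.
\end{lemma}
\begin{proof}
By convexity, $e^{\sigma t}-1\le(\sigma/\gamma_0)e^{\gamma_0t}$ for $t\ge0$. The Schur test and \eqref{e:K} therefore give $\|WV'W^{-1}-V'\|\le\sigma K/\gamma_0\le\delta$. Let $\Pi$ be the spectral projection of $M$ onto $[\epsilon-\delta,\epsilon+\delta]$, and let $Y=W\Pi$. Then
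\[
(D-\epsilon)Y=Y\,(M-\epsilon)\Pi-(WV'W^{-1})\,Y ,
\]
and the right side has norm at most $(\eta+2\delta)\|Y\|$. Since $\|P_SY\|\le e^{-\sigma\ell}$, we obtain from \eqref{e:gap} that
\[
\|Y\|\le e^{-\sigma\ell}+\frac\beta\eta(\eta+2\delta)\|Y\|=e^{-\sigma\ell}+\Bigl(1-\frac{1-\beta}3\Bigr)\|Y\| .
\]
Hence $\|Y\|\le3e^{-\sigma\ell}/(1-\beta)$, and $\|Wf(M)\|\le\|Y\|+\|(I-\Pi)f(M)\|\le\E$.
\end{proof}

Let $N\subset\mathbb R^2$ be the union of the open discs of radius $\ell$ centered at the points of $p(S)$. If $0\notin N$, then $w(0\alpha)=1$. For admissible $M$, the $0\alpha$ row of $f(M)$ then has norm at most $\min\{1,\E\}$, by Lemma \ref{lem:weight}, so $0\le[\phi(M)]_{0\alpha,0\alpha}\le\kappa^{-1}\E$. Taking $M=\wH$ and $M=\wH^\Lambda$ proves \eqref{e:local} in this case.

From now on, suppose that $0\in N$. Let $N_0$ be the connected component of $N$ containing $0$, and let $Z=p^{-1}(N_0)$.

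\begin{lemma}\label{lem:cut}
If $M$ is admissible, then $\|\phi(M)-\phi(M^Z)\|\le\frac12K\kappa^{-2}\E$.
\end{lemma}
\begin{proof}
The entry $(M-M^Z)_{\omega\omega'}$ vanishes unless exactly one of $\omega,\omega'$ is in $Z$. In that case no disc of $N$ contains both positions, so $d(\omega,\omega')\ge\ell-d(\omega',S)$ and hence $w(\omega')^{-1}\le e^{\sigma d(\omega,\omega')}$. By the Schur test, $\|(M-M^Z)W^{-1}\|\le K$.

Let $(M_1,M_2)$ be the pair $M,M^Z$ in either order. Lemma \ref{lem:weight} now gives $\|(M_1-M_2)f(M_1)\|\le K\E$. We combine this with Duhamel's formula,
\[
\bigl(e^{itM_1}-e^{itM_2}\bigr)f(M_1)=i\int_0^te^{i(t-s)M_2}\,(M_1-M_2)f(M_1)\,e^{isM_1}\,ds,
\]
and with $f(x)=\frac\kappa{\sqrt\pi}\int_{\mathbb R}e^{-\kappa^2t^2}e^{it(x-\epsilon)}\,dt$, to find
\[
\bigl\|\bigl(f(M_1)-f(M_2)\bigr)f(M_1)\bigr\|\le K\E\,\frac\kappa{\sqrt\pi}\int_{\mathbb R}|t|e^{-\kappa^2t^2}dt=\frac{K\E}{\sqrt\pi\,\kappa}.
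\]
For the self-adjoint operators $f_1=f(M)$ and $f_2=f(M^Z)$ we have
\[
f_1^2-f_2^2=(f_1-f_2)f_1+\bigl((f_1-f_2)f_2\bigr)^*,
\]
and each term has just been bounded. Dividing by $\sqrt{2\pi}\,\kappa$ gives the claim, as $\sqrt2/\pi<1/2$.
\end{proof}

It remains to check that the scheme retains $Z$.

\begin{lemma}\label{lem:geom}
$Z\subset\Lambda$.
\end{lemma}
\begin{proof}
Let $T=B_j(B_1^{-1}-B_2^{-1})=(B_2-B_1)B_{F_j}^{-1}$, so that $\|T\|\le b\theta$. For $\omega=R^*\alpha'\in\Omega_k^*$,
\[
\tau(\omega)=q+Tp(\omega)+B_jB_{F_k}^{-1}R^*\equiv q+Tp(\omega)\pmod{\R_j^*}.
\]
If $\omega\in S$, write $q+R^*=q_0+B_kn$ with $q_0\in\Gamma_k^*$ and $n\in\mathbb Z^2$. Then $q_0\in O_\epsilon$ by periodicity of $\G_kh$, and
\[
\tau(\omega)=q_0+B_jn+(B_j-B_k)B_k^{-1}(q_0-q)
\]
is within $2\bar ab\theta$ of $q_0+\R_j^*$. Since $b\theta(\ell+\bar a)+2\bar ab\theta=r\theta$, these two identities show that every $\omega$ with $d(\omega,S)<\ell+\bar a$ belongs to $U$.

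Now let $\omega\in Z\cap\Omega_k^*$, and join $0$ to $p(\omega)$ by a path in $N_0$. The positions of sheet $k$ form the lattice $\R_{F_k}^*$. The edges of the closed lattice cells that meet the path form a connected graph, which has $0$ and $p(\omega)$ among its vertices. Every vertex is within $\bar a$ of the path, so the site of sheet $k$ at that position lies in $U$. Thus $\omega$ is connected in $U$ to the origin of sheet $k$. The origins of both sheets lie in $U$ and are adjacent, so $\omega\in\Lambda$.
\end{proof}

Apply Lemma \ref{lem:cut} to $M=\wH$ and to $M=\wH^\Lambda$. Since $0\alpha\in Z\subset\Lambda$, in both cases
\[
[\phi(M^Z)]_{0\alpha,0\alpha}=[\phi(\wH|_Z)]_{0\alpha,0\alpha},
\]
while $[\phi(\wH^\Lambda)]_{0\alpha,0\alpha}=[\phi(\wH|_\Lambda)]_{0\alpha,0\alpha}$. The triangle inequality gives \eqref{e:local}, and hence \eqref{e:main}.

For \eqref{e:main2}, suppose that $O_\epsilon\neq\emptyset$ and $\kappa\le\kappa_0$. If $r\ge\bar a/\theta$, then $U=\Omega^*$, which is connected, and the error is zero by Theorem \ref{thm:dos}. If $r<\bar a/\theta$, then
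\[
\gamma r\le\frac{\gamma_0\bar a}{b\theta}\le\frac{\delta^2}{4\kappa^2},
\]
and \eqref{e:main2} follows from \eqref{e:main}. \qed

\begin{thebibliography}{99}

\bibitem{Agmon} S. Agmon, \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}, Mathematical Notes 29, Princeton University Press, 1982.

\bibitem{BFS} V. Bach, J. Fr\"ohlich, and I. M. Sigal, \emph{Quantum electrodynamics of confined nonrelativistic particles}, Adv. Math. 137 (1998), 299--395.

\bibitem{BM} K. Beard and D. Massatt, \emph{Momentum space algorithm for electronic structure of double-incommensurate trilayer graphene}, arXiv:2606.13434.

\bibitem{CHSW} E. C\'ardenas, D. Hundertmark, E. Stockmeyer, and S. Wugalter, \emph{On the asymptotic dynamics of 2-D magnetic quantum systems}, arXiv:2006.00134.

\bibitem{CO} H. Chen and C. Ortner, \emph{QM/MM methods for crystalline defects. Part 1: Locality of the tight binding model}, Multiscale Model. Simul. 14 (2016), 232--264.

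\bibitem{CT} J. M. Combes and L. Thomas, \emph{Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Comm. Math. Phys. 34 (1973), 251--270.

\bibitem{DK} C. Davis and W. M. Kahan, \emph{The rotation of eigenvectors by a perturbation. III}, SIAM J. Numer. Anal. 7 (1970), 1--46.

\bibitem{MCL} D. Massatt, S. Carr, and M. Luskin, \emph{Electronic observables for relaxed bilayer two-dimensional heterostructures in momentum space}, Multiscale Model. Simul. 21 (2023); arXiv:2109.15296.

\bibitem{MCLO} D. Massatt, S. Carr, M. Luskin, and C. Ortner, \emph{Incommensurate heterostructures in momentum space}, Multiscale Model. Simul. 16 (2018); arXiv:1708.02320. Numbering refers to the arXiv version.

\bibitem{MLO} D. Massatt, M. Luskin, and C. Ortner, \emph{Electronic density of states for incommensurate layers}, Multiscale Model. Simul. 15 (2017); arXiv:1608.01968.

\bibitem{QWM} X. Quan, A. B. Watson, and D. Massatt, \emph{Construction and accuracy of electronic continuum models of incommensurate bilayer 2D materials}, arXiv:2406.15712.

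\end{thebibliography}

\end{document}
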